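\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{construction}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
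\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\con}{\mathbin{\lrcorner}}

\title{A short proof of the Hodge-theoretic criterion for deforming Fourier--Mukai transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rienks proved that the kernel of a fully faithful Fourier--Mukai transform out of a complex variety with trivial canonical bundle deforms over an Artinian base exactly when its Chern character stays in the Hodge filtration. We give a short proof without derived algebraic geometry or cyclic homology. The obstruction is read off from the curvature of a superconnection, and semiregularity of the kernel follows from two adjunctions. A \v Cech computation gives the analogue in mixed characteristic, for lifts with free Hodge cohomology and degenerate Hodge--de Rham spectral sequence. Rienks states that analogue with no such hypothesis, and we show by an example in characteristic $11$ that it is false in that form.
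\end{abstract}

\tableofcontents

\section{Introduction}
By Orlov's theorem, a fully faithful exact functor $\Perf(X)\to\Perf(Y)$ between smooth projective varieties is the transform $\Phi_E$ attached to a kernel $E\in\Perf(X\times Y)$. This note is about the following question.

\begin{question}\label{question}
Suppose that $\omega_X$ is trivial. Does the Chern character of $E$ decide whether $E$ extends to given deformations of $X$ and $Y$?
\end{question}

First-order deformations were treated by Toda \cite{Toda}. Over $\CC[t]/(t^n)$, the answer is yes for two K3 surfaces by Huybrechts, Macr\`i and Stellari \cite{HMS}, and for a K3 surface and a cubic fourfold by Addington and Thomas \cite{AT}. Lieblich and Olsson \cite{LO} dealt with K3 surfaces in mixed characteristic. The general case is the subject of Rienks's paper \cite{Rienks}.

His argument has two parts. The first is a \emph{semiregularity theorem}, which compares the obstruction to lifting a complex with the failure of its Chern character to stay Hodge. Such theorems go back to Bloch \cite{Bloch} and Buchweitz and Flenner \cite{BF}, with restrictions on the base. Rienks removes these restrictions with derived de Rham and derived crystalline cohomology. In characteristic zero one can instead quote Pridham \cite{Pridham}, who uses derived deformation theory and Goodwillie's theorem on cyclic homology; Perry's recent extension \cite{Perry} also rests on that work. The second part is the injectivity of the semiregularity map of $E$. Rienks derives it from the functoriality, the K\"unneth formula and the module structure of Hochschild homology. We replace both parts by direct arguments.

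\subsection{Statement of main results}
Let $A$ be an Artinian local ring with maximal ideal $\fm$ and residue field $k$. A \emph{deformation} of a smooth projective $k$-variety $Z$ is a smooth proper $A$-scheme $\cZ$ with closed fibre $Z$. It need not be projective. A \emph{lift} of $E\in\Perf(Z)$ is a perfect complex on $\cZ$ with derived restriction $E$. Forms and products are taken relative to the base. The Hodge filtration is
\[
F^iH^*_\dR(\cZ)=\operatorname{im}\bigl(H^*(\cZ,\Omega^{\ge i})\to H^*_\dR(\cZ)\bigr)=\ker\bigl(H^*_\dR(\cZ)\to H^*(\cZ,\Omega^{<i})\bigr).
\]

If $A$ is a $\CC$-algebra with $k=\CC$, comparison with $H^*(Z(\CC),A)$ gives an isomorphism $\varphi\colon H^*_\dR(Z)\otimes A\to H^*_\dR(\cZ)$. We put $\ch_i(E)_A=\varphi(\ch_i(E)\otimes1)$. The following is \cite[Theorem 1.4]{Rienks}, which we prove in full.

\begin{theorem}\label{thm_zero}
Let $\cX$ and $\cY$ be deformations of smooth projective complex varieties $X$ and $Y$ over an Artinian local $\CC$-algebra $A$. Suppose that $\omega_X\cong\cO_X$ and that $E\in\Perf(X\times Y)$ has fully faithful transform $\Phi_E$. Then these conditions are equivalent:
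\begin{enumerate}[(i)]
\item $E$ has a lift $\tilde E\in\Perf(\cX\times\cY)$;
\item $\ch_i(E)_A\in F^iH^{2i}_\dR(\cX\times\cY)$ for every $i$.
\end{enumerate}
For any lift $\tilde E$, the functor $\Phi_{\tilde E}$ is fully faithful, and it is an equivalence precisely when $\Phi_E$ is one.
\end{theorem}

Now let $k$ have characteristic $p$, and let $\gamma$ be a divided power (PD) structure on $\fm$. Put $J_0=\fm$, and let $J_{r+1}$ be the ideal generated by $\gamma_p(J_r)$. We call $\gamma_p$ \emph{nilpotent} if some $J_r$ is zero. In this setting $\ch_i(E)_A$ denotes the crystalline Chern character in $H^{2i}_\cris(Z/A)=H^{2i}_\dR(\cZ)$.

We call $\cZ$ \emph{Hodge regular} if every $H^b(\cZ,\Omega^a)$ is a free $A$-module and the Hodge--de Rham spectral sequence degenerates at $E_1$. This always holds in characteristic zero \cite[Th\'eor\`eme 5.5]{Del68}. It holds in every characteristic for abelian schemes and for deformations of K3 surfaces.

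\begin{theorem}\label{thm_mixed}
Let $(A,\fm,\gamma)$ be as above, with $\gamma_p$ nilpotent. Let $\cX$ and $\cY$ be Hodge regular deformations of smooth projective $k$-varieties $X$ and $Y$, where $\omega_X\cong\cO_X$ and $p>\dim X+\dim Y$. Then all conclusions of Theorem~\ref{thm_zero} hold for every $E\in\Perf(X\times Y)$ with $\Phi_E$ fully faithful.
\end{theorem}

This is weaker than \cite[Theorem 1.5]{Rienks}, which does not assume Hodge regularity. However, the proof of \cite[Proposition 8.7]{Rienks} tacitly uses the injectivity of the map $\iota$ in Lemma~\ref{lem_iota} below, and without an extra hypothesis the statement fails.

\begin{theorem}\label{thm_counter}
Let $k=\overline{\mathbb F}_{11}$ and $A=k[\epsilon]/(\epsilon^2)$, with $\gamma_j=0$ for $j\ge2$. There is a smooth projective threefold $X=Y$ with trivial canonical bundle, with deformations $\cX$ and $\cY$, such that $E=\cO_\Delta$ satisfies (ii) but not (i).
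\end{theorem}

\subsection{Overview of the text}
Section~\ref{sec_prelim} fixes conventions. Section~\ref{sec_semireg} proves the semiregularity theorem. In characteristic zero we view the deformation as a moving filtration on a fixed algebra of forms, as in the classical description of the period map. We then split the curvature of a superconnection as $R+o$, where $R$ lies in $F^1$ and $o$ is the obstruction, and expand $\tr(R+o)^i$. Superconnections are due to Quillen \cite{Quillen}, and their use as models for perfect complexes to Block \cite{Block}. The closest earlier argument is that of Bandiera, Lepri and Manetti \cite{BLM}. They keep the variety fixed and use Chern--Simons forms to build $L_\infty$-liftings of the semiregularity map; we need no such lifting. In mixed characteristic we pull back from a Grassmannian and apply Cartan's homotopy formula, in the spirit of Berthelot and Ogus \cite[\S3]{BO83}.

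Section~\ref{sec_kernels} shows that $E$ is semiregular and deduces Theorems~\ref{thm_zero} and~\ref{thm_mixed}. Adjoint kernels are used for this purpose in \cite{Toda,AT,Rienks}, and the Serre dual form of the semiregularity map comes from C\u ald\u araru \cite{Cal}. Our shortcut is to work with the Atiyah class in the $Y$-direction alone. Theorem~\ref{thm_counter} is proved in the appendix, which the main text does not use.

\section{Preliminaries}\label{sec_prelim}
Throughout, $Z$ has dimension $N$ and $N!$ is invertible in $k$. Only the $\ch_i$ with $i\le N$ matter, since $H^{2i}_\dR(\cZ)=0$ for larger $i$. Commutators and traces are graded. The symbol $\pm$ denotes a sign that depends on degrees and conventions, but never on the complex at hand.

\subsection{Atiyah classes and Chern characters}
Represent $E\in\Perf(Z)$ by a bounded complex of vector bundles with differential $\delta$. Choose an affine cover $(U_a)$ and connections $\nabla_a$ on the terms of $E|_{U_a}$. The Atiyah class $\At(E)\in\Ext^1(E,E\otimes\Omega^1_Z)$ is given, up to signs, by the \v Cech cocycle
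\begin{equation}\label{eq_at}
\bigl([\nabla_a,\delta],\ \nabla_b-\nabla_a\bigr).
\end{equation}
The semiregularity maps of \cite{BF} are
\[
\sigma_i\colon\Ext^2(E,E)\to H^{i+2}(Z,\Omega^i_Z),\qquad \alpha\mapsto\frac1{i!}\tr\bigl(\At(E)^i\alpha\bigr)\qquad(0\le i\le N).
\]
We call $E$ \emph{semiregular} if the kernels of the $\sigma_i$ intersect in zero. Note that $\sigma_N=0$.

We use three standard facts, valid when $i!$ is invertible.
\begin{enumerate}[(C1)]
\item Perfect complexes on smooth separated $A$-schemes have Chern characters $\ch_i\in H^{2i}(\Omega^{\ge i})$, which are additive and commute with pullback \cite{Gillet,TT}.
\item For a vector bundle, $\ch_i$ maps to $\pm\tr(\At^i)/i!$ in $H^i(\Omega^i)$. In characteristic zero, if the bundle has a connection $\nabla$, its de Rham Chern character is the class of $\pm\tr(\nabla^{2i})/i!$.
\item The crystalline Chern character \cite{BI} of a vector bundle is additive and commutes with pullback. If the bundle lifts to a smooth $A$-scheme, it equals the de Rham Chern character of the lift.
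\end{enumerate}

\subsection{Small extensions}
Call an ideal $I\subseteq\fm$ \emph{small} if $\fm I=0$. Then $I\Omega^a_\cZ=\Omega^a_Z\otimes_kI$, and the inclusion of $I\Omega^{i-1}_\cZ[1-i]$ in $\Omega^{<i}_\cZ$ induces maps
\[
\iota\colon H^b(Z,\Omega^{i-1}_Z)\otimes I\to H^{b+i-1}(\cZ,\Omega^{<i}).
\]

\begin{lemma}\label{lem_iota}
If $\cZ$ is Hodge regular, then $\iota$ is injective. Hodge regularity is preserved by products and by passing to quotients of $A$.
\end{lemma}
\begin{proof}
Lift a basis of each $H^b(\cZ,\Omega^a)$ to $H^{a+b}(\cZ,\Omega^{\ge a})$. This identifies the filtered complex $R\Gamma(\cZ,\Omega^\bullet)$ with a finite direct sum of copies of $A$, each placed in one degree and one filtration step. All the assertions follow.
\end{proof}

\begin{lemma}\label{lem_perfect}
A bounded complex $C$ of flat quasi-coherent $\cO_\cZ$-modules is perfect if $C\otimes_Ak$ is perfect.
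\end{lemma}
\begin{proof}
The filtration $\fm^jC$ shows that $C$ has coherent cohomology, and $C$ has finite Tor-dimension.
\end{proof}

\begin{lemma}\label{lem_ff}
Let $\tilde E\in\Perf(\cX\times\cY)$ lift $E$, and let $\Phi_E$ be fully faithful. Then $\Phi_{\tilde E}$ is fully faithful, and it is an equivalence precisely when $\Phi_E$ is one.
\end{lemma}
\begin{proof}
For $P,P'\in\Perf(\cX)$, the map $R\Hom(P,P')\to R\Hom(\Phi_{\tilde E}P,\Phi_{\tilde E}P')$ of perfect $A$-complexes becomes an isomorphism over $k$. So it is an isomorphism.

Both functors have right adjoints $\tilde\Psi$ and $\Psi$, given by duality and compatible with restriction. Each functor is an equivalence if and only if its adjoint kills no nonzero object. If $\Psi$ kills none, neither does $\tilde\Psi$, by Nakayama's lemma. Conversely, let $\Phi_{\tilde E}$ be an equivalence. Every skyscraper sheaf $k(y)$ lifts to $\cY$, as one sees by lifting a regular sequence that cuts out $y$. So every $k(y)$ lies in the image of $\Phi_E$. An object killed by $\Psi$ is then right orthogonal to all $k(y)$, hence zero.
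\end{proof}

\section{Obstruction classes and the Hodge filtration}\label{sec_semireg}
This section proves the following result, first over $\CC$ and then in characteristic $p$.

\begin{theorem}\label{thm_semireg}
Let $A$ be as in Theorem~\ref{thm_zero} or Theorem~\ref{thm_mixed}, and let $\cZ$ be a Hodge regular deformation of $Z$. A semiregular complex $E\in\Perf(Z)$ lifts to $\cZ$ if and only if $\ch_i(E)_A\in F^iH^{2i}_\dR(\cZ)$ for every $i$.
\end{theorem}

\subsection{The computation in characteristic zero}\label{sec_zero}
We use Jouanolou's device \cite{Jou} as an algebraic substitute for the Dolbeault complex.

\begin{construction}
Embed $Z$ in $\mathbb P^r$, and let $W$ be the variety of pairs $(z,H)$, with $z\in Z$ and $H$ a hyperplane not containing $z$. It is the complement of an ample divisor in $Z\times\check{\mathbb P}^r$, so it is affine. The projection $\pi\colon W\to Z$ is a Zariski locally trivial $\mathbb A^r$-bundle. As $\cZ$ is smooth and $W_A=W\otimes A$ is affine, $\pi$ lifts to a morphism $\Pi\colon W_A\to\cZ$. Lifting local fibre coordinates shows that $\Pi$ is again a locally trivial $\mathbb A^r$-bundle.

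Put $B=\Gamma(W,\Omega_W^\bullet)$ and $B_A=B\otimes A$. Let $F^iB_A$ be the differential ideal of forms locally generated by $\Pi^*\Omega^i_\cZ$. The graded pieces of this filtration are flat over $A$, and it reduces to the filtration on $B$ defined by $\pi$. The sheaves $\Pi_*\Omega^j_{W_A}$ and their graded pieces are acyclic. Hence the Poincar\'e lemma for $\mathbb A^r$ gives
\[
H^*(B_A)=H^*_\dR(\cZ),\qquad H^*(B_A/F^i)=H^*(\cZ,\Omega^{<i}),\qquad H^*(\gr^iB)=H^{*-i}(Z,\Omega^i_Z).
\]
Under these identifications, $\varphi$ is the obvious map $H^*(B)\otimes A\to H^*(B_A)$. Indeed, comparison with singular cohomology is functorial, and $\Pi$ and $\pi$ induce the same continuous map.
\end{construction}

Let $V=\Gamma(W,\pi^*E)$, a bounded complex of finite projective $\cO(W)$-modules. Put $\fg=B\otimes_{\cO(W)}\End(V)$ and $\fg_A=\fg\otimes A$, with the filtrations induced by $F$. A \emph{superconnection} is an $A$-linear operator $\nabla$ of total degree one on $B_A\otimes_{\cO(W)}V$ that satisfies the Leibniz rule. Superconnections form an affine space under $\fg_A^1$, and their curvatures $\nabla^2$ lie in $\fg_A^2$.

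\begin{lemma}[Quillen]\label{lem_cw}
For every superconnection $\nabla$, the form $\pm\tr(\nabla^{2i})/i!$ represents $\ch_i(E)_A$.
\end{lemma}
\begin{proof}
We have $d\tr(x)=\tr[\nabla,x]$ for $x\in\fg_A$, so the form is closed. Along a line $\nabla_t=\nabla+th$ we have $\frac{d}{dt}\tr(\nabla_t^{2i})=i\,d\tr(h\nabla_t^{2i-2})$, so its class does not depend on $\nabla$. Now take a direct sum of ordinary connections on the terms of $V$, defined over $\CC$, and apply (C2).
\end{proof}

Each term of $\pi^*E$ has a canonical flat connection along the fibres of $\pi$. As $W$ is affine, it extends to a connection $\nabla'$. Put $\nabla_0=\nabla'+\delta$. Its curvature $R_0=\nabla'^2+[\nabla',\delta]$ lies in $F^1\fg$, so $[\nabla_0,-]$ is a differential on $\gr^i\fg$. This complex consists of the global sections of the relative de Rham resolution of $\Omega^i_Z\otimes\mathcal End(E)[-i]$. Therefore
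\[
H^*(\gr^i\fg)=\Ext^{*-i}(E,E\otimes\Omega^i_Z),
\]
compatibly with products and traces. The class of $R_0$ in $H^2(\gr^1\fg)$ is $\pm\At(E)$. To see this, write $\nabla'=\pi^*\nabla_a+h_a$ over $U_a$, with $h_a\in F^1$. Then $R_0\equiv[\nabla_a,\delta]+[\nabla_0,h_a]$ modulo $F^2$, and $h_a-h_b=\nabla_b-\nabla_a$. So $R_0$ is cohomologous to \eqref{eq_at}.

\begin{proof}[Proof of Theorem~\ref{thm_semireg} over $\CC$]
Suppose that $\tilde E$ lifts $E$. Since $W_A$ is affine, $K_0(W_A)=K_0(W)$. So $\Pi^*\tilde E$ and $\pi^*E\otimes A$ have the same class, and $\ch_i(E)_A=\ch_i(\tilde E)\in F^i$ by (C1).

Conversely, suppose that $\ch_i(E)_A\in F^i$ for all $i$. We construct a superconnection $\nabla$ lifting $\nabla_0$ with $\nabla^2\in F^1\fg_A$, by induction on the length of $A$. Let $I\neq0$ be a small ideal. Take such a superconnection over $A/I$ and lift it arbitrarily to $\nabla$. Then
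\[
\nabla^2=R+o,\qquad R\in F^1\fg_A,\quad o\in\fg\otimes I .
\]
The identity $[\nabla,\nabla^2]=0$ gives $[\nabla_0,o]=-[\nabla,R]\in F^1\fg_A$. By flatness of $\fg_A/F^1$, the element $o$ is a cocycle in $\gr^0\fg\otimes I$. It defines a class $[o]\in\Ext^2(E,E)\otimes I$. Since $\fm I=0$ and $R\equiv R_0$ modulo $\fm$, we have
\begin{equation}\label{eq_key}
\tr(\nabla^{2i})=\tr(R^i)+i\tr(R_0^{i-1}o),\qquad\text{with }\tr(R^i)\in F^iB_A .
\end{equation}
By Lemma~\ref{lem_cw}, the image of $\ch_i(E)_A$ in $H^{2i}(\cZ,\Omega^{<i})$ is therefore $\pm\iota\sigma_{i-1}[o]$. This image is zero for every $i$. As $\iota$ is injective and $E$ is semiregular, $[o]=0$. Choose $h\in\fg^1\otimes I$ with $o\equiv[\nabla_0,h]$ modulo $F^1$. Then $\nabla-h$ has curvature in $F^1\fg_A$, which completes the induction.

Modulo $F^1$, the resulting superconnection is a differential on $\Pi_*(\Omega^\bullet_{W_A/\cZ}\otimes V)$. It is $\cO_\cZ$-linear, because $df\in F^1$ for $f\in\cO_\cZ$. We obtain a bounded complex of flat quasi-coherent sheaves on $\cZ$ whose reduction is $\pi_*\Omega^\bullet_{W/Z}\otimes E\simeq E$. By Lemma~\ref{lem_perfect} it is a lift of $E$.
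\end{proof}

Apart from the description of $\varphi$ by singular cohomology, this argument works over any field of characteristic zero.

\subsection{The computation in mixed characteristic}
Let $k$ have characteristic $p$, and let $\gamma_p$ be nilpotent on $\fm\ne0$.

\begin{lemma}\label{lem_pd}
There is a small ideal $I\ne0$ with $\gamma_j(I)=0$ for all $j\ge2$.
\end{lemma}
\begin{proof}
Let $J_r$ be the last nonzero term of the sequence $J_0,J_1,\dots$, and let $I$ consist of its elements that are killed by $\fm$. For $x\in I$ we have $x^2=\gamma_p(x)=0$. If $j=\sum a_lp^l$ in base $p$, then $\gamma_j(x)$ is a unit multiple of $\prod_l\gamma_p^{\circ l}(x)^{a_l}$. This vanishes for $j\ge2$.
\end{proof}

Fix such an $I$, and put $\bar\cZ=\cZ\otimes A/I$. The ring $A/I$ inherits a PD structure with $\gamma_p$ nilpotent. The obstruction to lifting a line bundle across a small extension is killed by $p$, so a power of an ample bundle on $Z$ lifts to $\cZ$. Thus $\cZ$ is projective, and perfect complexes on $\cZ$ and $\bar\cZ$ are bounded complexes of vector bundles.

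We first compute crystalline pullbacks. Let $M$ be a smooth separated $A$-scheme, and let $\bar f\colon\bar\cZ\to M$ be an $A$-morphism with restriction $f$ to $Z$. Lift $\bar f$ to morphisms $f_a$ on an affine cover $(U_a)$ of $\cZ$. The derivations $\theta_{ab}=f_b^*-f_a^*$ define a class $\theta\in H^1(Z,f^*T_M)\otimes I$.

\begin{lemma}\label{lem_cartan}
Let $\xi\in H^{2i}(M,\Omega^{\ge i})$ have image $\bar\xi\in H^i(M,\Omega^i)$. Then the crystalline pullback $f^*_\cris\xi\in H^{2i}_\dR(\cZ)$ maps to $\pm\iota(\theta\con\bar\xi)$ in $H^{2i}(\cZ,\Omega^{<i})$.
\end{lemma}
\begin{proof}
Replacing $M$ by $\cZ\times M$, we may assume that $\bar f$ and the $f_a$ are sections of a smooth morphism $q\colon M\to\cZ$. Let $P$ be the PD envelope of $f\colon Z\hookrightarrow M$ over $(A,\gamma)$, and put $\Omega^\bullet_P=\cO_P\otimes\Omega^\bullet_M$. By \cite[Theorem 7.1]{BO78}, the map $q^*\colon\Omega^\bullet_\cZ\to\Omega^\bullet_P$ is a quasi-isomorphism, and $f^*_\cris$ is the restriction $\Omega_M^\bullet\to\Omega_P^\bullet$ followed by the inverse of $q^*$.

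Each $f_a$ factors through a PD morphism to $P$. Locally $\cO_P=\cO_\cZ\langle x_1,\dots,x_l\rangle$, with $f_a^*x_j=0$ and $f_b^*x_j\in I\cO_\cZ$. By the choice of $I$, the map $f_b^*-f_a^*$ kills all PD monomials of degree at least two. So it is the PD derivation of $\cO_P$ given by $\theta_{ab}$. Let $h_{ab}\colon\Omega^j_P\to\Omega^{j-1}_Z\otimes I$ be contraction with $\theta_{ab}$, followed by $f^*$. Then
\[
f_b^*-f_a^*=dh_{ab}+h_{ab}d,\qquad h_{ac}=h_{ab}+h_{bc}.
\]
For the first formula, note that both sides are derivations which commute with $d$ and agree on functions. Hence $(f_a^*,h_{ab})$ is a chain map from $\Omega_P^\bullet$ to the \v Cech resolution of $\Omega^\bullet_\cZ$. It inverts $q^*$, because $f_a^*q^*=\mathrm{id}$ and $h_{ab}q^*=0$. On $\Omega_M^{\ge i}$, the only component of this map that survives modulo $\Omega_\cZ^{\ge i}$ is $h_{ab}\colon\Omega^i_M\to\Omega^{i-1}_Z\otimes I$. This proves the lemma.
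\end{proof}

Next we recall the obstruction class, in the language of twisting cochains \cite{ToTo}.

\begin{construction}\label{cons_ob}
Let $\bar E$ be a bounded complex of vector bundles on $\bar\cZ$, with restriction $E$ to $Z$. On a finite ordered affine cover, choose graded vector bundles $E_a$ lifting $\bar E|_{U_a}$, maps $\delta_a$ lifting the differential, and maps $g_{ab}\colon E_b\to E_a$ lifting the identity. Let $C$ be the sum of the direct images of the sheaves $E_{a_0}|_{U_{a_0\dots a_j}}[-j]$, over all $a_0<\dots<a_j$. Define
\[
(Dx)_{a_0\dots a_j}=(-1)^j\delta_{a_0}x_{a_0\dots a_j}+g_{a_0a_1}x_{a_1\dots a_j}+\sum_{l\ge1}(-1)^lx_{a_0\dots\widehat{a_l}\dots a_j}.
\]
Modulo $I$, this is the \v Cech resolution of $\bar E$. The operator $D^2$ is the cup product with a cochain $o$ of $\mathcal End(E)\otimes I$ whose components are, up to signs,
\[
\delta_a^2,\qquad\delta_ag_{ab}-g_{ab}\delta_b,\qquad g_{ab}g_{bc}-g_{ac}.
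\]
It is a cocycle since $[D,D^2]=0$, and so defines $[o]\in\Ext^2(E,E)\otimes I$. If $o$ is the coboundary of $h$, then $D-(h\cup-)$ has square zero. In that case $\bar E$ lifts to $\cZ$, by Lemma~\ref{lem_perfect}.
\end{construction}

\begin{prop}\label{prop_cris}
For $1\le i\le N$, the image of $\ch_i(E)_A$ in $H^{2i}(\cZ,\Omega^{<i})$ is $\pm\iota\sigma_{i-1}[o]$.
\end{prop}
\begin{proof}
All components of $o$ and of \eqref{eq_at} have degree $\ge0$ as endomorphisms of $E$, and the trace sees only degree zero. So $\sigma_{i-1}[o]$ is the alternating sum of the corresponding classes for the terms of $\bar E$. The same is true of $\ch_i$. We may therefore assume that $\bar E$ is a vector bundle, and $[o]$ is then its usual obstruction class.

Some twist $\bar E(r)$ is globally generated. Hence $\bar E=\bar f^*Q$ for a morphism $\bar f$ to the product $M$ of $\cZ$ and a Grassmannian, where $Q$ is the universal quotient twisted by $\cO_\cZ(-r)$. By (C3), $\ch_i(E)_A=f_\cris^*\ch_i(Q)$. Contraction is a derivation and the trace is cyclic. So by Lemma~\ref{lem_cartan} and (C2), the image we seek is obtained by applying $\pm\iota$ to
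\[
\theta\con\frac{\tr(\At(Q)^i)}{i!}=\pm\frac{\tr\bigl(\At(E)^{i-1}\,(\theta\con\At(Q))\bigr)}{(i-1)!}.
\]
It remains to check that $\theta\con\At(Q)=\pm[o]$. After refining the cover, trivialize $Q$ near each $f(U_a)$, with transition matrices $u_{ab}$. We may take $g_{ab}=f_a^*u_{ab}$, and then
\[
g_{ab}g_{bc}-g_{ac}=f_a^*u_{ab}\,(f_b^*u_{bc}-f_a^*u_{bc})=f^*u_{ab}\cdot\theta_{ab}(u_{bc}).
\]
This is the cup product of $\theta$ with the Atiyah cocycle $du_{bc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_semireg} in characteristic $p$]
The condition is necessary by (C1) and (C3). For the converse, use induction on the length of $A$ to find a lift $\bar E$ over $A/I$. Proposition~\ref{prop_cris} gives $\iota\sigma_{i-1}[o]=0$ for $1\le i\le N$. Hence $[o]=0$ by Lemma~\ref{lem_iota} and semiregularity, and $\bar E$ lifts.
\end{proof}

\section{Deforming kernels on Calabi--Yau varieties}\label{sec_kernels}
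It remains to show that our kernels are semiregular. Let $n=\dim X$, $m=\dim Y$ and $Z=X\times Y$. We omit pullbacks along the projections from the notation.

\subsection{Injectivity of the semiregularity map}
We write $\star$ for the composition of kernels, so that $\Phi_{K'\star K}=\Phi_{K'}\circ\Phi_K$. We need two standard facts.

First, by Grothendieck duality, $E_L=E^\vee\otimes\omega_Y[m]$ and $E_R=E^\vee\otimes\omega_X[n]$ are left and right adjoint to $E$ \emph{as kernels}. That is, there are unit and counit morphisms of kernels which satisfy the triangle identities \cite{CW}. Consequently $E\star(-)$ has the right adjoint $E_R\star(-)$, and $(-)\star E$ has the right adjoint $(-)\star E_L$. If $\Phi_E$ is fully faithful, then the counit $E_L\star E\to\cO_{\Delta_X}$ is an isomorphism, because the transform of its cone kills all skyscraper sheaves.

Second, let $\at\colon\cO_{\Delta_Y}\to\Delta_*\Omega^1_Y[1]$ be the class of the first infinitesimal neighbourhood of the diagonal. When $m!$ is invertible, the Hochschild--Kostant--Rosenberg theorem \cite{Yek,Cal} says that $\sum\at^i/i!$ is adjoint to an isomorphism $\Delta^*\cO_{\Delta_Y}\cong\bigoplus_i\Omega^i_Y[i]$. (On the fibre at a geometric point $y$, it is dual to the Koszul isomorphism $\bigwedge^*T_y\cong\Ext^*(k(y),k(y))$, whatever the characteristic.) So every morphism $\eta\colon\cO_{\Delta_Y}\to\Delta_*\omega_Y[j]$ has the form
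\begin{equation}\label{eq_hkr}
\eta=\sum_{i=0}^m\Delta_*(\xi_i)\circ\frac{\at^i}{i!},\qquad\text{with }\xi_i\colon\Omega^i_Y[i]\to\omega_Y[j].
\end{equation}

\begin{theorem}\label{thm_inj}
If $\omega_X\cong\cO_X$ and $\Phi_E$ is fully faithful, then $E$ is semiregular.
\end{theorem}
\begin{proof}
Let $\alpha\in\Ext^2(E,E)$ be killed by all $\sigma_i$. Put $K=\Delta_*\omega_Y[N-2]$, so that $K\star E\cong E\otimes\omega_Z[N-2]$. By Serre duality it suffices to show that $\tr(\beta\alpha)=0$ for every $\beta\colon E\to K\star E$.

We claim that $\beta=\eta\star E$ for some $\eta\colon\cO_{\Delta_Y}\to K$. Put $K'=E\star E_R\star K$, and let $e\colon K'\to K$ be the counit. The source of $\beta$ is $E\star\cO_{\Delta_X}$, so by the first adjunction $\beta$ factors as
\[
E\xrightarrow{\ \beta'\ }K'\star E\xrightarrow{\ e\star E\ }K\star E .
\]
Since $\omega_X$ is trivial, $E_R\star K$ is a shift of $E_L$. So $K'$ has the form $E'\star E_L$, with $E'$ a shift of $E$. The counit of the second adjunction is invertible, so the map
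\[
(-)\star E\colon\Hom(\cO_{\Delta_Y},K')\to\Hom(E,K'\star E)
\]
is bijective. Thus $\beta'=\eta'\star E$ for some $\eta'$, and $\eta=e\circ\eta'$ proves the claim.

Write $\eta$ as in \eqref{eq_hkr}. The morphism $\at\star E$ is the class of the jet sequence of $E$ relative to $X$. Up to sign, it is the image of $\At(E)$ under the projection $\mathrm{pr}\colon\Omega^i_Z\to\Omega^i_Y$, taken with $i=1$. Therefore
\[
\tr(\beta\alpha)=\sum_{i=0}^m\pm\,\xi_i\circ\mathrm{pr}\circ\sigma_i(\alpha)=0.\qedhere
\]
\end{proof}

\subsection{Deformations in characteristic zero and in mixed characteristic}
\begin{proof}[Proof of Theorems~\ref{thm_zero} and~\ref{thm_mixed}]
The deformation $\cZ=\cX\times\cY$ is Hodge regular, by Deligne's theorem in the first case and by Lemma~\ref{lem_iota} in the second. The kernel $E$ is semiregular by Theorem~\ref{thm_inj}. So (i) and (ii) are equivalent by Theorem~\ref{thm_semireg}. The last assertion is Lemma~\ref{lem_ff}.
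\end{proof}

\begin{remark}
In Theorem~\ref{thm_mixed} it is enough that $\omega_\cX$ is trivial and $\cY$ is Hodge regular. Indeed, the proof of Theorem~\ref{thm_inj} uses only the component of $\sigma_i(\alpha)$ in $H^n(X,\cO_X)\otimes H^{i+2-n}(Y,\Omega^i_Y)$. Projecting to $\cO_\cX\boxtimes\Omega^{<i}_\cY$ and applying the trace $R\Gamma(\cX,\cO)\to A[-n]$ gives a map $H^{2i}(\cZ,\Omega^{<i})\to H^{2i-n}(\cY,\Omega^{<i})$. It carries $\iota\sigma_{i-1}[o]$ to the image of that component of $\sigma_{i-1}[o]$ under the injective map $\iota$ of $\cY$.
\end{remark}

\begin{remark}
Let $k$ be perfect and $p>2$, and let $\cX$ and $\cY$ be Hodge regular lifts over $W(k)$. The ideals $(p^r)\subset W(k)/p^{r+1}$ are as in Lemma~\ref{lem_pd}, so under (ii) every lift modulo $p^r$ extends to one modulo $p^{r+1}$. The derived Grothendieck existence theorem \cite[Tag 0DIG]{Stacks} algebraizes the resulting system, and Lemma~\ref{lem_ff} holds over $W(k)$ with the same proof. This gives \cite[Corollary 1.6]{Rienks} for Hodge regular lifts. We do not know whether that hypothesis is needed over $W(k)$.
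\end{remark}

\appendix
\section{A counterexample in characteristic 11}
We prove Theorem~\ref{thm_counter}, using a quotient of Igusa's type built from a K3 surface of Dolgachev and Keum \cite{DK}. Let $k$ and $A$ be as in that theorem, and let $G=\langle g\rangle$ be cyclic of order $11$. We write $M^G$ and $M_G$ for the invariants and coinvariants of a $G$-module $M$.

\begin{lemma}\label{lem_k3}
There are a K3 surface $S$ with a $G$-action, an invariant $2$-form $\omega\ne0$, and a nonzero class $\kappa\in H^1(S,T_S)^G$ with the following properties. Let $\cS_c$ be the equivariant deformation with Kodaira--Spencer class $c\kappa$, for $c\in k$, and put $\bar v=\kappa\con\omega\in H^1(S,\Omega^1)$.
\begin{enumerate}[(a)]
\item The element $g$ acts on $H^0(\cS_c,\Omega^2)$ by $1+c\epsilon$.
\item The class $\bar v$ lifts to $H^1(\cS_c,\Omega^1)^G$.
\item The class $\bar v$ vanishes in $H^1(S,\Omega^1)_G$.
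\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the elliptic K3 surface $y^2+x^3+t^{11}-t=0$, with $g(t)=t+1$. The invariants of $g$ on $\ell$-adic $H^2$ have dimension two \cite[Lemma 2.3]{DK}. By \cite{KM}, the same holds for $H^2_\cris(S/W(k))$. The fibre and the zero section span an invariant unimodular sublattice of rank two. Its orthogonal complement is therefore a torsion-free, hence free, module over the discrete valuation ring $W(k)[g]/(1+g+\dots+g^{10})$. Its reduction in $H=H^2_\dR(S)$ is free over $k[\nu]/(\nu^{10})$, where $\nu=g-1$.

The form $\omega$ is invariant and orthogonal to divisor classes, so $\omega\in\nu^9H$. Choose $u\in\nu H$ with $\nu^2u=\omega$, and put $v=\nu u$. As $g$ is an isometry, $\nu^jH$ is orthogonal to $\ker\nu^j$. Hence
\[
(u,\omega)=(v,\omega)=(v,v)=0.
\]
In particular $u$ and $v$ lie in $F^1=\omega^\perp$. Moreover $v\notin F^2=k\omega$, because $\nu v\ne0$.

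First-order deformations of $S$ have no automorphisms, and they correspond to the isotropic lines $F^2\subset H\otimes A$ lifting $k\omega$ \cite{Del81}. Let $\cS_c$ correspond to the line spanned by $\omega_c=\omega+c\epsilon v$. Its Kodaira--Spencer class is $c\kappa$, where $\kappa\con\omega$ is the class of $\pm v$ in $F^1/F^2$. We have $g\omega_c=(1+c\epsilon)\omega_c$, so the action of $G$ lifts and (a) holds. The vector $v+c\epsilon u$ lies in $\omega_c^\perp$, and $\nu$ sends it to $\omega_c$. This gives (b). Finally, (c) follows from $v=\nu u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
Let $G$ act on an ordinary elliptic curve $C$ through translation by a point of order $11$, and let $dz$ be a nonzero invariant $1$-form on $C$. Put
\[
X=Y=(S\times C)/G,\qquad\cX_c=(\cS_c\times C)/G,\qquad\cX=\cX_1,\quad\cY=\cX_2 .
\]
Then $X$ is a smooth projective threefold, and $\omega\wedge dz$ trivializes $\omega_X$. Write $\Omega_\rel$ for forms relative to $C/G$, so that $\Omega^1=\Omega^1_\rel\oplus\cO\,dz$ on $X$ and on $\cX_c$. A finite-dimensional $G$-module $M$ defines a bundle on $C/G$ with $H^0=M^G$ and, by Serre duality, $H^1=M_G$. By the Leray spectral sequence, the groups $H^j(X,\Omega^1_\rel)$ for $j=0,1,2,3$ are
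\begin{equation}\label{eq_leray}
0,\qquad H^1(S,\Omega^1)^G,\qquad H^1(S,\Omega^1)_G,\qquad0,
\end{equation}
and likewise for $\cX_c$. In the same way $H^1(X,T_\rel)=H^1(S,T_S)^G$, and $\cX_c$ has Kodaira--Spencer class $c\kappa$.

\emph{Condition (i) fails.} A lift of $\cO_\Delta$ is an $A$-flat sheaf whose direct images on $\cX$ and $\cY$ are line bundles. Its endomorphism sheaf is thus identified with both $\cO_\cX$ and $\cO_\cY$. So $\cX\cong\cY$ as deformations, which contradicts $\kappa\ne2\kappa$.

\emph{Condition (ii) holds.} Riemann--Roch for the diagonal needs only that $6!$ is invertible \cite[Theorem 15.3]{Fulton}. It gives $\ch(\cO_\Delta)=[\Delta]\cdot\mathrm{td}(X)^{-1}$, where $[\Delta]=\ch_3(\cO_\Delta)$. The Todd class lifts to $\cX$, so it suffices to show that $[\Delta]$ stays in $F^3$. Apply Lemma~\ref{lem_cartan} to the identity of $Z$, viewed as a map to $Z\otimes_kA$. It reduces us to showing that $\iota$ kills
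\[
(\kappa,2\kappa)\con[\Delta]\in H^4(Z,\Omega^2_Z).
\]

By \eqref{eq_leray} and (c), contraction with $\kappa$ vanishes on $H^j(X,\Omega^2_\rel)$ for $j>0$, and it sends $\omega$ to $\bar v$. Its action on $H^*(X,\Omega^1_\rel)$ is the transpose of this under Serre duality, up to sign. Let $\tau$ generate $H^3(X,\cO_X)$. Expanding $[\Delta]$ in dual bases of Hodge cohomology, we find that $(\kappa,2\kappa)\con[\Delta]$ is a linear combination of
\[
\tau\,dz\otimes\bar v,\qquad\tau\otimes\bar v\,dz,\qquad\bar v\otimes\tau\,dz,\qquad\bar v\,dz\otimes\tau .
\]
The map $\iota$ factors through multiplication by $\epsilon$ from $H^4(Z,\Omega^2)$ to $H^4(\cX\times\cY,\Omega^2)$. For $c\ne0$, property (a) gives $H^3(\cX_c,\cO)=H^2(\cS_c,\cO)_G=A/(\epsilon)$, and so $\epsilon\tau=0$ on $\cX_c$. The classes $dz$ and $\bar v$ lift to $\cX_c$, the latter by (b). Hence multiplication by $\epsilon$ kills all four terms.
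\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AT} N. Addington and R. Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).
\bibitem{BLM} R. Bandiera, E. Lepri and M. Manetti, \emph{$L_\infty$ liftings of semiregularity maps via Chern--Simons classes}, Adv. Math. 435 (2023); arXiv:2111.12985.
\bibitem{BI} P. Berthelot and L. Illusie, \emph{Classes de Chern en cohomologie cristalline}, C. R. Acad. Sci. Paris 270 (1970).
\bibitem{BO78} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.
\bibitem{BO83} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983).
\bibitem{Bloch} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972).
\bibitem{Block} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, in A celebration of the mathematical legacy of Raoul Bott, Amer. Math. Soc., 2010.
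\bibitem{BF} R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003).
\bibitem{Cal} A. C\u ald\u araru, \emph{The Mukai pairing II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. 194 (2005).
\bibitem{CW} A. C\u ald\u araru and S. Willerton, \emph{The Mukai pairing I: a categorical approach}, New York J. Math. 16 (2010).
\bibitem{Del68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).
\bibitem{Del81} P. Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, in Lecture Notes in Math. 868, Springer, 1981.
\bibitem{DK} I. Dolgachev and J. Keum, \emph{K3 surfaces with a symplectic automorphism of order 11}, J. Eur. Math. Soc. 11 (2009); arXiv:math/0602518.
\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
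\bibitem{Gillet} H. Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory}, Adv. Math. 40 (1981).
\bibitem{HMS} D. Huybrechts, E. Macr\`i and P. Stellari, \emph{Derived equivalences of K3 surfaces and orientation}, Duke Math. J. 149 (2009).
\bibitem{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in Lecture Notes in Math. 341, Springer, 1973.
\bibitem{KM} N. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).
\bibitem{LO} M. Lieblich and M. Olsson, \emph{Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem{Perry} A. Perry, \emph{The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.
\bibitem{Pridham} J. P. Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, Forum Math. Sigma 12 (2024); arXiv:1208.3111.
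\bibitem{Quillen} D. Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985).
\bibitem{Rienks} W. Rienks, \emph{On the deformation theory of Fourier--Mukai transforms between Calabi--Yau varieties}, arXiv:2408.06188 (August 2024).
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem{TT} R. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem{Toda} Y. Toda, \emph{Deformations and Fourier--Mukai transforms}, J. Differential Geom. 81 (2009).
\bibitem{ToTo} D. Toledo and Y. L. Tong, \emph{Duality and intersection theory in complex manifolds I}, Math. Ann. 237 (1978).
\bibitem{Yek} A. Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. 54 (2002).
\end{thebibliography}
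\end{document}
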